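\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\lift}[1]{\widetilde{\bm{#1}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\height}{height}

\title{A Short Proof of Effective Khovanskii for Simplicial Sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A\subset\Z^d$ be a finite set whose convex hull is a simplex. Curran and
Goldmakher found an explicit point beyond which the size of the sumset $hA$ is
a polynomial in $h$. We give a one-page proof of their theorem, with the same
bound, by writing the $(d+1)^{\text{st}}$ difference of $|hA|$ as a sum whose
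terms cancel in pairs. The lemma behind the cancellation also gives their
structure theorem for $hA$, with a slightly better bound, and extends their
Brion-type formula to simplices of every dimension. As a further application
of the pairing, we show that for an arbitrary convex hull the size and the
structure of $hA$ stabilize once $h$ exceeds the volume times a constant
depending only on $d$.
\end{abstract}

\section{Introduction}

Let $A\subset\Z^d$ be finite, where $d\geq1$. For an integer $h\geq0$, consider
the sumset
\[
hA:=\{\bm a_1+\cdots+\bm a_h:\bm a_i\in A\},
\]
with $0A=\{\bm 0\}$. The first few of these sets can grow irregularly, but the
irregularity does not last:

\begin{theorem}[Khovanskii \cite{Kho}]
For every finite $A\subset\Z^d$, the function $h\mapsto|hA|$ eventually agrees
with a polynomial of degree at most $d$.
\end{theorem}

Khovanskii's argument does not say when the agreement begins. Curran and
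Goldmakher \cite{CG} bounded this \emph{phase transition} when the convex hull
$\Delta_A$ of $A$ is a simplex. Throughout, we write
\[
V:=\vol(\Delta_A)\cdot d!
\qquad\text{and}\qquad
H:=\max\{0,\,(d+1)V-3d-1\}.
\]
Our main purpose is to give a simpler proof of their result.

\begin{theorem}[Curran and Goldmakher {\cite[Theorem 1.4]{CG}}]\label{thm:size}
Suppose $\Delta_A$ is a $d$-dimensional simplex. Then some polynomial $p$ with
rational coefficients and degree at most $d$ satisfies $|hA|=p(h)$ for every
$h\geq H$.
\end{theorem}

\begin{rmk}
It is assumed in \cite{CG} that $A-A$ generates $\Z^d$; we will not need this.
Granville, Shakan and Walker \cite[Theorem 1.4]{GSW} lowered the bound for
$|A|\geq d+3$. Our proof recovers their bound as well, as we explain at the end
of section \ref{sec:size}.
\end{rmk}

The set $hA$ itself is eventually determined by the \emph{tangent cones}
\[
T_{\bm v}(A):=\bigcup_{k\geq0}k(A-\bm v)
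\]
at the vertices $\bm v$ of $\Delta_A$. This was proved by Granville and Shakan
\cite{GS}, and made effective for simplices in \cite{CG,GSW}. Both of the latter
papers treat size and structure by separate arguments. Here the two follow from
one lemma, and they hold in the same range:

\begin{theorem}\label{thm:structure}
Suppose $\Delta_A$ is a $d$-dimensional simplex. Then for every $h\geq H$,
\begin{equation}\label{eq:structure}
hA=\bigcap_{\bm v}\big(h\bm v+T_{\bm v}(A)\big),
\end{equation}
where $\bm v$ runs over the vertices of $\Delta_A$.
\end{theorem}

\noindent
This contains \cite[Theorem 1.3]{CG}, which requires $h\geq(d+1)V-2d-2$.

The description can also be phrased in terms of generating functions. For
$S\subseteq\Z^d$ let $\sigma_S:=\sum_{\bm a\in S}\bm z^{\bm a}$, where
$\bm z^{\bm a}=z_1^{a_1}\cdots z_d^{a_d}$. We identify this formal series with
the rational function $f/g$ if $g\sigma_S=f$ for some Laurent polynomials $f$
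and $g\neq0$. The following analogue of Brion's formula \cite{Brion} is proved
for $d=1$ in \cite[Theorem 5.1]{CG}, and its validity for large $h$ in higher
dimensions is predicted in \cite[section 7]{CG}.

\begin{theorem}\label{thm:brion}
Suppose $\Delta_A$ is a $d$-dimensional simplex with vertices
$\bm v_1,\ldots,\bm v_{d+1}$. Then each $\sigma_{T_{\bm v_i}(A)}$ is a rational
function, and as rational functions
\[
\sigma_{hA}=\sum_{i=1}^{d+1}\bm z^{h\bm v_i}\,\sigma_{T_{\bm v_i}(A)}
\qquad\text{for every }h\geq H.
\]
\end{theorem}

For general convex hulls, effective bounds were found in \cite{GSW} and improved
by Granville, Smith and Walker \cite{GSmW}. They imply that $|hA|$ is polynomial
for $h\geq|A|^2V$, and that \eqref{eq:structure} holds for $h\geq(d+1)|A|V^2$.
Combining our method with a tool from integer programming gives a bound that
does not involve $|A|$:

\begin{theorem}\label{thm:general}
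Suppose only that $\Delta_A$ is $d$-dimensional. Then on the range
$h\geq(2d+3)^{d+3}V$, the function $|hA|$ is a polynomial and
\eqref{eq:structure} holds.
\end{theorem}

\begin{rmk}
For fixed $d$, the bound on the phase transition of $|hA|$ has the right order
of magnitude. Indeed, if $|A|=d+2$, the set $A-A$ generates $\Z^d$, and
$V\geq d+2$, then the transition occurs exactly at $V-d-1$; see
\cite[Theorem 1.2]{CG}, and also \cite{Vrecica}.
\end{rmk}

The proofs of Theorem \ref{thm:size} in \cite{CG,GSW} work by finding a formula
for $|hA|$. They split the sumsets into residue classes, bound the minimal
elements of each class by the pigeonhole principle, and cover the class by cones
based at these elements. They then apply inclusion-exclusion over all sets of
minimal elements, estimate where the cones intersect, and determine when the
resulting expression becomes a polynomial. Our key observation is that no such
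formula is needed. It is enough to show that the $(d+1)^{\text{st}}$ difference
of $|hA|$ vanishes, and this can be checked at one lattice point at a time:
\emph{the terms contributed by a point cancel in pairs, in the direction of its
largest barycentric coordinate.} We keep the pigeonhole step, which we prove in
full, and replace everything after it by one inequality and this pairing.

The ingredients have precedents. The pigeonhole step is that of
\cite[Lemma 3.1]{CG}. Hoa and St\"uckrad \cite{HS} had earlier proved an
algebraic form of it for simplicial toric rings, together with regularity bounds
of the same shape as $H$. Selecting a vertex with a large barycentric coordinate
is part of the proof of the structure theorem in \cite[section 4]{GSW}. Sam
\cite{Sam} proved Ehrhart's theorem by verifying the same difference equation
using translates of a simplex by its vertices, and Jochemko \cite{Joc} derived
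Brion's formula from a related recursion. Finally, the alternating sum
\eqref{eq:local} below is, up to sign, the reduced Euler characteristic of a
simplicial complex used to compute syzygies of semigroup rings \cite{CamGim};
see \cite{GGG} for a recent connection between such complexes and sumsets. Our
proofs rely on none of these results.

The paper is organized as follows. Section \ref{sec:warmup} displays the pairing
in an example. Section \ref{sec:size}, which can be read on its own, contains
the entire proof of Theorem \ref{thm:size}. Theorems \ref{thm:structure},
\ref{thm:brion} and \ref{thm:general} are proved in sections
\ref{sec:structure}, \ref{sec:brion} and \ref{sec:general}, and section
\ref{sec:conclusions} raises a question.

\section{Warm up: Cancellation on the line}\label{sec:warmup}

Take $A=\{0,1,4\}$, so that $V=H=4$. To show that $|hA|$ is linear for
$h\geq4$, we must show that its second difference vanishes there. Writing
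$[\,\cdot\,]$ for the truth value of a statement, we can express
$|hA|-2|(h+1)A|+|(h+2)A|$ as
\[
\sum_{n\in\Z}\Big([n\in hA]-[n\in(h+1)A]-[n+4\in(h+1)A]+[n+4\in(h+2)A]\Big).
\]
The four brackets correspond to appending no summand, the summand $0$, the
summand $4$, or both. When $h=4$, the relevant sets are
\begin{align*}
4A&=\{0,\ldots,16\}\setminus\{11,14,15\},\\
5A&=\{0,\ldots,20\}\setminus\{15,18,19\},\\
6A&=\{0,\ldots,24\}\setminus\{19,22,23\}.
\end{align*}
At $n=-1$ the brackets read $0,0,1,1$, so appending $0$ makes no difference. At
$n=11$ they read $0,1,0,1$, so appending $4$ makes no difference. Either way the
four terms cancel in pairs. We will see that the first pairing works whenever
$n\leq2h$ and the second whenever $n\geq2h$, so one can always use the end of
$[0,4h]$ nearer to $n$.

\section{Effective Khovanskii by pairing: Proof of Theorem \ref{thm:size}}
\label{sec:size}

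Following \cite{CG}, we call $\lift a:=(\bm a,1)\in\Z^{d+1}$ the \emph{lift} of
$\bm a\in A$, and we call $h$ the \emph{height} of a point $(\bm a,h)$. The sums
of lifts form the set
\[
\C_A:=\{(\bm a,h):h\geq0,\ \bm a\in hA\}.
\]
Let $\bm v_1,\ldots,\bm v_{d+1}$ be the vertices of $\Delta_A$. Their lifts are
a basis of $\R^{d+1}$, and by the \emph{coordinates} of $\bm x$ we mean the real
numbers $x_j$ with $\bm x=\sum_jx_j\lift v_j$. The height of a point is the sum
of its coordinates. If $\bm a\in A$ is not a vertex, then all the coordinates of
$\lift a$ lie in $[0,1)$. The points with integer coordinates form a lattice
$\Lambda$, whose index in $\Z^{d+1}$ is
$|\det(\lift v_1,\ldots,\lift v_{d+1})|=V$.

\begin{lemma}\label{lem:key}
Let $\bm x\in\Z^{d+1}$ have height $h\geq H$, and let $x_i$ be a largest
coordinate of $\bm x$. If $\bm y\in\C_A$ is congruent to $\bm x$ modulo
$\Lambda$ and $y_i>x_i$, then $\bm y-\lift v_i\in\C_A$.
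\end{lemma}

\begin{proof}
Write $\bm y$ as a sum of lifts, using as few non-vertices as possible. Say
there are $k$ of these, with sum $\bm u$. Then $k\leq V-1$. Otherwise two of
their $k+1$ partial sums (counting the empty one) would be congruent modulo
$\Lambda$. The sum of the terms in between would then have non-negative integer
coordinates, so these terms could be replaced by lifts of vertices.

It suffices to show that $\lift v_i$ occurs in our sum. If it does not, then
$u_i=y_i\geq x_i+1>0$. Hence $k\geq1$ and $x_i+1\leq u_i<k\leq V-1$. Now
$\bm x-\bm u$ has integer coordinates. The $i^{\text{th}}$ is at most $-1$, and
each of the other $d$ is at most $x_i<V-2$. Therefore
\[
h=k+\sum_j(x_j-u_j)\leq(V-1)-1+d(V-3)<H,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Let $\chi$ be the indicator function of $\C_A$, and for
$F\subseteq\{1,\ldots,d+1\}$ put $\lift v_F:=\sum_{j\in F}\lift v_j$. Take
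$\bm x$ and $i$ as in the lemma. For every $F$ not containing $i$ we have
$\chi(\bm x+\lift v_F)=\chi(\bm x+\lift v_F+\lift v_i)$, since $\lift v_i$ can
always be added to a point of $\C_A$, and here the lemma lets us remove it.
Pairing $F$ with $F\cup\{i\}$ gives
\begin{equation}\label{eq:local}
\sum_F(-1)^{|F|}\chi(\bm x+\lift v_F)=0
\qquad\text{for all }\bm x\in\Z^{d+1}\text{ with }\height(\bm x)\geq H.
\end{equation}
As $\bm x$ runs over the lattice points of height $h$, the point
$\bm x+\lift v_F$ runs over those of height $h+|F|$. Summing \eqref{eq:local}
over these $\bm x$, we obtain
\[
\sum_{m=0}^{d+1}(-1)^m\binom{d+1}{m}\,|(h+m)A|=0
\qquad\text{for all }h\geq H.
\]
Every polynomial of degree at most $d$ satisfies this recurrence. So the one
that agrees with $|hA|$ at $h=H,\ldots,H+d$, which has rational coefficients,
agrees with it for all $h\geq H$.
\end{proof}

\begin{rmk}
Any bound $k\leq K$ in the proof of Lemma \ref{lem:key} lets us replace $H$ by
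$\max\{0,(d+1)K-2d\}$ there, and hence in Theorems
\ref{thm:size}--\ref{thm:brion}. The refined count of \cite[section 3]{GSW}
allows $K=V-|A|+d+1$, as follows. The lifts of the elements of $A$ occupy
$|A|-d$ classes modulo $\Lambda$. The partial sums of lengths $2,\ldots,k$ lie
in distinct nonzero classes. None of them is congruent to the lift $\lift a$ of
a non-vertex, for it would then equal $\lift a$ plus lifts of vertices, and $k$
could be lowered. Thus $k-1\leq V-(|A|-d)$. This recovers
\cite[Theorem 1.4]{GSW} and lowers the bound $(d+1)(K-1)$ of
\cite[Theorem 1.5]{GSW} by $d-1$.
\end{rmk}

\section{From tangent cones to sumsets: Proof of Theorem \ref{thm:structure}}
\label{sec:structure}

In the last section we used Lemma \ref{lem:key} to remove one copy of a vertex.
The structure theorem comes from removing several. Since
$\bm a-h\bm v\in k(A-\bm v)$ exactly when $\bm a+(k-h)\bm v\in kA$, we have
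\begin{equation}\label{eq:tangent}
\bm a\in h\bm v+T_{\bm v}(A)
\quad\Longleftrightarrow\quad
(\bm a,h)+n\lift v\in\C_A\text{ for some }n\in\Z.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Taking $n=0$ in \eqref{eq:tangent} shows that $hA$ is contained in the
intersection. Conversely, let $\bm a$ lie in the intersection, and let $x_i$ be
a largest coordinate of $\bm x=(\bm a,h)$. By \eqref{eq:tangent} there is a
least integer $n\geq0$ with $\bm x+n\lift v_i\in\C_A$. Lemma \ref{lem:key} rules
out $n\geq1$, so $\bm a\in hA$.
\end{proof}

\section{A Brion-type formula in every dimension: Proof of Theorem
\ref{thm:brion}}\label{sec:brion}

To count $hA$ we summed \eqref{eq:local} over all the points of a given height.
If we record the position of each point instead, the same identity describes
$\sigma_{hA}$.

\begin{proof}[Proof of Theorem \ref{thm:brion}]
Consider the power series
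\[
P(t):=\prod_{j=1}^{d+1}(1-\bm z^{\bm v_j}t)\cdot\sum_{h\geq0}\sigma_{hA}\,t^h,
\]
whose coefficients are Laurent polynomials in $\bm z$. The coefficient of
$\bm z^{\bm a}t^h$ in $P$ is, up to sign, the sum in \eqref{eq:local} at
$\bm x=(\bm a,h)-\lift v_1-\cdots-\lift v_{d+1}$. Thus $P$ is a polynomial in
$t$ of degree at most $H+d$. Partial fractions over the field $\Q(\bm z)$ now
give
\[
\sum_{h\geq0}\sigma_{hA}\,t^h
=Q(t)+\sum_{i=1}^{d+1}\frac{\rho_i}{1-\bm z^{\bm v_i}t},
\qquad
\rho_i:=\frac{P(\bm z^{-\bm v_i})}{\prod_{j\neq i}(1-\bm z^{\bm v_j-\bm v_i})},
\]
where $\deg Q<H$. Hence $\sigma_{hA}=\sum_i\bm z^{h\bm v_i}\rho_i$ for all
$h\geq H$.

It remains to identify $\rho_i$. The sets $h(A-\bm v_i)$ increase with $h$, and
their union is $T_{\bm v_i}(A)$. Let $\ell(\bm a)$ be the least $h$ with
$\bm a\in h(A-\bm v_i)$. Then
\begin{align*}
P(\bm z^{-\bm v_i}t)
&=\prod_{j\neq i}(1-\bm z^{\bm v_j-\bm v_i}t)\cdot
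  (1-t)\sum_{h\geq0}\sigma_{h(A-\bm v_i)}\,t^h\\
&=\prod_{j\neq i}(1-\bm z^{\bm v_j-\bm v_i}t)\cdot
  \sum_{\bm a\in T_{\bm v_i}(A)}\bm z^{\bm a}t^{\ell(\bm a)}.
\end{align*}
Each monomial in $\bm z$ occurs in only finitely many terms of the last
expression, so we may set $t=1$. This gives
$\sigma_{T_{\bm v_i}(A)}=\rho_i$.
\end{proof}

\section{Beyond simplices: Proof of Theorem \ref{thm:general}}
\label{sec:general}

We now let $\Delta_A$ be any $d$-dimensional polytope, and keep the definitions
of lift, height and $\C_A$. Our plan is to carry out the pairing over each
simplex of a triangulation. This calls for a substitute for Lemma
\ref{lem:key}, which we obtain from the Steinitz lemma in the form proved by
Grinberg and Sevast'yanov \cite{GrSe}: \emph{in an $n$-dimensional real normed
space, any finite list of vectors of norm at most $1$ with sum zero can be
ordered so that all its partial sums have norm at most $n$.}

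The proof of the next lemma is the proximity argument of Eisenbrand and
Weismantel \cite{EW}, with the norm adapted to a basis of maximal determinant
(compare \cite{LPSX}). Set $R:=(d+2)(2d+3)^{d+1}V$.

\begin{lemma}\label{lem:general}
Suppose $\bm y\in\C_A$ can be written as $\sum_{j=1}^ry_j\lift w_j$ with
$r\leq d+1$, $\bm w_j\in A$, and real $y_j\geq0$. If $y_i\geq R$, then
$\bm y-\lift w_i\in\C_A$.
\end{lemma}

\begin{proof}
Split each $y_j\lift w_j$ into $\lfloor y_j\rfloor$ \emph{whole terms}
$\lift w_j$ and one \emph{fractional term} $(y_j-\lfloor y_j\rfloor)\lift w_j$.
Choose a representation of $\bm y$ as a sum of lifts that shares as many terms
as possible with the list of whole terms, counting multiplicity. Cancel the
shared terms and subtract one expression for $\bm y$ from the other. This leaves
a list $S$ of vectors with sum zero. No nonempty sublist of $S$ without
fractional terms has sum zero. Indeed, by comparing heights, such a sublist
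would let us trade some unshared terms of our representation for equally many
unshared whole terms, contrary to our choice.

Pick $d+1$ points of $A$ spanning a simplex of maximal volume, and give
$\R^{d+1}$ the sup norm with respect to their lifts. By Cramer's rule every lift
has norm at most $1$, and hence so does every member of $S$. The chosen lifts
generate a lattice of index at most $V$ in $\Z^{d+1}$. So the ball of radius
$d+1$ contains at most $(2d+3)^{d+1}V$ points of any translate of $\Z^{d+1}$.

Order $S$ so that all of its $|S|+1$ partial sums lie in this ball. The
fractional terms cut the sequence of partial sums into at most $d+2$ runs.
Within a run, the partial sums are distinct and congruent modulo $\Z^{d+1}$.
Therefore $|S|<R\leq\lfloor y_i\rfloor$. At least one whole term $\lift w_i$
must then have been cancelled, so $\lift w_i$ occurs in our representation of
$\bm y$.
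\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We show that $h\geq(d+1)R$ suffices. Triangulate $\Delta_A$ using only its
vertices. For a simplex $\tau$ of the triangulation, of any dimension, with
vertices $\bm w_1,\ldots,\bm w_r$, let $\C_\tau$ consist of the points of $\C_A$
that are strictly positive real combinations of $\lift w_1,\ldots,\lift w_r$.
These sets partition $\C_A\setminus\{\bm0\}$.

Any lattice point $\bm x=\sum_jx_j\lift w_j$ of height $h$ in the real span of
the $\lift w_j$ has some $x_i\geq R$. For $F\subseteq\{1,\ldots,r\}$ not
containing $i$, Lemma \ref{lem:general} shows that $\bm x+\lift w_F\in\C_\tau$
if and only if $\bm x+\lift w_F+\lift w_i\in\C_\tau$. Pair $F$ with
$F\cup\{i\}$ and sum over these $\bm x$, as in section \ref{sec:size}. We find
that the number of points of height $h$ in $\C_\tau$ has vanishing
$r^{\text{th}}$ difference, and hence is a polynomial, for $h\geq(d+1)R$.
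Summing over $\tau$ proves the first claim.

Now let $\bm a$ lie in the right hand side of \eqref{eq:structure}. The
inequality defining a facet of the dilate $h\Delta_A$ holds throughout
$h\bm v+T_{\bm v}(A)$ whenever $h\bm v$ is a vertex of that facet, so
$\bm a\in h\Delta_A$. Hence $\bm x=(\bm a,h)$ is a non-negative combination
$\sum_jx_j\lift w_j$ for some $\tau$, and some $x_i\geq R$. By
\eqref{eq:tangent} there is a least $n\geq0$ with $\bm x+n\lift w_i\in\C_A$, and
Lemma \ref{lem:general} forces $n=0$. Thus $\bm a\in hA$. The opposite inclusion
is again the case $n=0$ of \eqref{eq:tangent}.
\end{proof}

\section{Conclusions: recap and a question}\label{sec:conclusions}

Each of our proofs rests on one principle: a vertex that carries enough weight
in a \emph{real} representation of a point of $\C_A$ also occurs in an
\emph{integer} representation of it. For simplices the weight needed is about
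$V$. The factor $d+1$ in $H$ is the price of guaranteeing that some coordinate
is that large. The bounds conjectured in \cite[section 7]{CG} do not have this
factor, and our argument does not reach them.

For general convex hulls, the large constant in Theorem \ref{thm:general} comes
from counting lattice points in the ball supplied by the Steinitz lemma. Does
Lemma \ref{lem:general} hold with $R=V$? If so, the proof above would bound both
phase transitions by $\vol(\Delta_A)\cdot(d+1)!$ for every finite
$A\subset\Z^d$ with $d$-dimensional convex hull.

\end{document}
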